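\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{A Short Proof of the Uniqueness of Scalogram Ridge Points in Gaussian Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Liu, Sheu and Wu states that, at each fixed time, the scalogram of a signal in stationary Gaussian noise almost surely has only one maximizer along the scale axis. We prove it by comparing two expectations. Replace the noise $X$ by $\sqrt{1-\theta^2}\,X+\theta\widetilde X$, where $\widetilde X$ is an independent copy. The expected maximum cannot change, yet a tie would raise it by order $\theta$ at a cost of order $\theta^2$. We also give short proofs of their three accompanying theorems, on hemicontinuity and ridge deviation, and sharpen the two deviation bounds. An example shows that the existence of a maximizer over all scales, unlike its uniqueness, needs more than square integrability of the signal.
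\end{abstract}

\noindent\textit{Keywords:} analytic wavelet transform; Gaussian process; ridge; ridge deviation; unique maximizer.

\noindent\textit{MSC:} 42C40, 60G15, 60G70.

\section{Introduction}

A ridge of a time-frequency representation is a curve along which the energy of a signal peaks. It is the usual means of reading off the instantaneous frequency of an oscillation \cite{Carmona,Delprat}. Let $W_Y$ be the analytic wavelet transform (AWT) of a noisy signal $Y=f+\Phi$, and let $S_Y=|W_Y|^2$ be its scalogram. The ridge at time $t$ is the random set
\[
s_Y(t)=\argmax_{s>0}S_Y(t,s).
\]
To speak of the position of the ridge, or of its error, one must first know that this set does not contain two points.

Liu, Sheu and Wu \cite[Theorem 1]{LSW} address this question for stationary Gaussian noise, and their uniqueness theorem is our main subject. Their argument localizes to neighborhoods of two scales and regresses the AWT on its value at one of them. It then uses a Wiener chaos formula for the covariance of the scalogram, and compares the Hessians of two convex functions through Alexandrov's theorem and the Lebesgue density theorem. Their Theorems 2--4 treat the hemicontinuity of the ridge and its deviation from the noise-free ridge.

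A shorter route can be assembled from the literature. The modulus of a complex Gaussian process is the maximum over phases of a real one, a standard device used for instance in \cite{ADM}. A continuous real Gaussian process with nondegenerate increments has at most one maximizer almost surely; see Lifshits \cite{Lifshits} and Kim and Pollard \cite[Lemma 2.6]{KP}. This moves the work into the latter result, whose standard proof again localizes, regresses, and then separates the slopes of two convex functions. Cox \cite{Cox} develops a local scheme of this kind for nonlinear functionals. Pimentel \cite{Pimentel} and L\'opez and Pimentel \cite{LP} characterize uniqueness by the differentiability of a perturbed expected maximum. Most recently, Ota \cite{Ota} obtained uniqueness from sharp bounds on near-maximizers, proved by smoothing, Gaussian integration by parts and finite approximation.

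The proof given here uses none of these results, and has no localization, regression or differentiation. We mix the noise with a small multiple $\theta$ of an independent copy in a way that preserves its law. If there were two maximizers, we could pick the one that the new noise favors and gain an amount of order $\theta$ on average. Shrinking the old noise costs only $O(\theta^2)$. Since the expected maximum is unchanged, there is no tie.

The mixing device is not new. Chatterjee, Dembo and Ding \cite{CDD} and Ding, Eldan and Zhai \cite{DEZ} use it to bound an independent copy on a level set of a Gaussian field. Ota \cite[Section 1.2]{Ota} remarks that it adapts to a drift, where it compares near-maximizers with exact ones. Our observation is that, applied to two exact maximizers, it proves uniqueness outright.

This note makes three contributions. First, it gives the proof just described, in Section \ref{pf:unique}. Second, it obtains all the needed regularity of the noise from Kolmogorov's continuity theorem, which replaces the boundary and entropy estimates of \cite{LSW}. Third, it derives the other three theorems of \cite{LSW} in a few lines each. In particular, a monotonicity argument removes the conditioning factor from their final deviation bound. No result of \cite{LSW} is used. One correction is necessary: their assertions that $s_Y(t)$ is nonempty and upper hemicontinuous fail for some discontinuous $f\in L^2$ (Example \ref{ex}). We prove these two assertions wherever $f$ is continuous, and uniqueness without this restriction.

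Section \ref{sec:prelim} fixes the model, Section \ref{sec:awt} records the regularity of the AWT, and Section \ref{sec:ridge} defines ridges. The theorems are stated in Section \ref{sec:main}, discussed in Section \ref{sec:concl}, and proved in Section \ref{sec:proofs}. The appendix states the two classical facts about Gaussian processes that we use.

\section{Preliminary}\label{sec:prelim}

Let $\psi\in L^1(\R)\cap L^2(\R)$ be a nonzero analytic wavelet, so that $\widehat\psi(\lambda)=\int e^{-i\lambda\tau}\psi(\tau)\,d\tau$ vanishes for $\lambda\le0$. The function $\widehat\psi$ is bounded and continuous, and tends to zero at infinity. The AWT and the scalogram of a real signal $f$ are
\[
W_f(t,s)=\int_\R f(t+s\tau)\overline{\psi(\tau)}\,d\tau,\qquad S_f=|W_f|^2,\qquad t\in\R,\ s>0.
\]
Throughout, $f$ is deterministic and $W_f$ is continuous on $\R\times(0,\infty)$. This holds for every $f\in L^2$ and every bounded $f$, because translations and dilations act continuously on $L^2$ and on $L^1$. The signals of most interest in \cite{LSW} follow the adaptive harmonic model (AHM) $f=\sum_{m=1}^MA_m\cos(2\pi\phi_m)$, with $A_m\in C^1$ and $\phi_m\in C^2$. Such signals are continuous; we do not need their slow variation or frequency separation.

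We observe $Y=f+\Phi$. The following three assumptions are always in force.

\begin{Assumption}\label{A1}
$\Phi$ is a real, stationary, mean-square continuous Gaussian process with spectral density $p>0$.
\end{Assumption}

\begin{Assumption}\label{A2}
$\widehat\psi$ is twice differentiable on $(0,\infty)$, and $D\widehat\psi(\lambda)$, $\lambda^2D\widehat\psi(\lambda)$ and $\lambda^2D^2\widehat\psi(\lambda)$ are bounded there.
\end{Assumption}

\begin{Assumption}\label{A3}
$\int_0^\infty(\lambda+\lambda^{-1})^\eta p(\lambda)\,d\lambda<\infty$ for some $\eta\in(0,1)$.
\end{Assumption}

These follow from Assumptions 1--3 of \cite{LSW}. The first is the same, and the second keeps three of their bounds. For the third, they require $p(\lambda)=O(\lambda^{-1-\gamma})$ at infinity for some $\gamma>0$. Near zero they require either that $p$ is bounded, in which case put $H=1$, or that $p(\lambda)=\ell(1/\lambda)\lambda^{H-1}$ with $0<H<1$ and $\ell$ slowly varying. A slowly varying function is $o(r^\delta)$ as $r\to\infty$ for every $\delta>0$ \cite[Proposition 1.3.6]{BGT}, so any $0<\eta<\min\{\gamma,H\}$ will do.

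Let $Z$ be the Gaussian random measure in the spectral representation of $\Phi$. It satisfies $\overline{Z(A)}=Z(-A)$ and $\E[Z(A)\overline{Z(A')}]=\mathrm{Leb}(A\cap A')$. For $g\in L^2((0,\infty),p\,d\lambda)$ put $J(g)=\int_0^\infty g(\lambda)\sqrt{p(\lambda)}\,Z(d\lambda)$. These variables are centered, jointly Gaussian and linear in $g$. As in \cite{LSW}, the AWT of the noise is
\[
W_\Phi(t,s)=J(k_{t,s}),\qquad k_{t,s}(\lambda)=e^{it\lambda}\overline{\widehat\psi(s\lambda)},
\]
and $W_Y=W_f+W_\Phi$, $S_Y=|W_Y|^2$.

\section{AWT for Gaussian random processes}\label{sec:awt}

For $A,A'\subset(0,\infty)$ we have $\E[Z(A)Z(A')]=\mathrm{Leb}(A\cap(-A'))=0$. Hence $\E[J(g)^2]=0$, and
\begin{equation}\label{iso}
\E\big[(\re J(g))^2\big]=\frac12\,\E\big[|J(g)|^2\big]=\frac12\int_0^\infty|g(\lambda)|^2p(\lambda)\,d\lambda .
\end{equation}
This is the only covariance formula we need.

\begin{Proposition}\label{reg}
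(a) $W_\Phi$ has a version that is continuous on $\R\times[0,\infty]$ and vanishes at $s=0$ and $s=\infty$. For each $t$, it satisfies $\E[\sup_s|W_\Phi(t,s)|]<\infty$.

(b) For each $t$, this version is almost surely $C^1$ in $s\in(0,\infty)$, with $\partial_sW_\Phi(t,s)=J(\partial_sk_{t,s})$.
\end{Proposition}

We always use this version. Part (b) is needed only for Theorem \ref{T4}. The next lemma is the deterministic counterpart of part (a).

\begin{Lemma}\label{signal}
Let $f\in L^2$. Then $W_f(t,s)\to0$ as $s\to\infty$, uniformly in $t$. If $f$ is continuous at $t_0$, then also $W_f(t,s)\to0$ as $(t,s)\to(t_0,0)$.
\end{Lemma}

\section{Definition of ridges}\label{sec:ridge}

When $f$ has $M$ components, each is assigned a window of scales $B_m(t)=[\underline b_m(t),\overline b_m(t)]$, where $0<\underline b_m<\overline b_m<\infty$ are deterministic continuous functions.

\begin{Definition}[\cite{LSW}]
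The ridge and the $m$th ridge of $Y$ at time $t$ are the sets
\[
s_Y(t)=\argmax_{s>0}S_Y(t,s),\qquad s_{Y,m}(t)=\argmax_{s\in B_m(t)}S_Y(t,s).
\]
The ridges $s_f(t)$ and $s_{f,m}(t)$ of the clean signal are defined in the same way from $S_f$.
\end{Definition}

We identify a singleton with its element. A set-valued map $F$ is \emph{upper hemicontinuous} at $t_0$ if every open set containing $F(t_0)$ contains $F(t)$ for all $t$ near $t_0$.

\section{Main results}\label{sec:main}

Theorems \ref{T1}--\ref{T4} correspond to the theorems with the same numbers in \cite{LSW}.

\subsection{Local properties of ridge curves}

\begin{Theorem}\label{T1}
For each $t\in\R$ and each compact interval $K\subset(0,\infty)$, the function $S_Y(t,\cdot)$ almost surely has exactly one maximizer on $K$. Consequently, with probability one, the following hold for all $t\in\mathbb Q$:
\begin{itemize}
\item[(a)] $s_{Y,m}(t)$ is a singleton for $m=1,\dots,M$;
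\item[(b)] $s_Y(t)$ contains at most one point;
\item[(c)] $s_Y(t)$ is a singleton if $f\in L^2$ and $f$ is continuous at $t$.
\end{itemize}
\end{Theorem}

\begin{Theorem}\label{T2}
With probability one, $s_{Y,1},\dots,s_{Y,M}$ are upper hemicontinuous on $\R$. If $f\in L^2$, then with probability one $s_Y$ is upper hemicontinuous at every point where $f$ is continuous.
\end{Theorem}

For continuous $f\in L^2$, and in particular under the AHM, these are the conclusions stated in \cite{LSW}. There the statements about $s_Y$ are made for every $f\in L^2$, but the proof of the singleton property addresses only part (b) of Theorem \ref{T1}. The remaining assertions do need a further hypothesis.

\begin{Example}\label{ex}
Take the Morse wavelet $\widehat\psi(\lambda)=\lambda e^{-\lambda}1_{\lambda>0}$, that is, $\psi(\tau)=(2\pi)^{-1}(1-i\tau)^{-2}$. Let $f(\tau)=|\tau|^{-1/4}1_{0<|\tau|\le1}$, which is in $L^2$. As $s\to0$,
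\[
s^{1/4}W_f(0,s)\longrightarrow\frac1\pi\int_0^\infty\tau^{-1/4}\frac{1-\tau^2}{(1+\tau^2)^2}\,d\tau
=\frac1\pi\int_0^1\big(\tau^{-1/4}-\tau^{1/4}\big)\frac{1-\tau^2}{(1+\tau^2)^2}\,d\tau>0,
\]
where we substituted $\tau\mapsto1/\tau$ on $(1,\infty)$. Since $W_\Phi(0,\cdot)$ is bounded, $S_Y(0,\cdot)$ is unbounded and $s_Y(0)=\emptyset$ almost surely. By Theorem \ref{T1}(c), $s_Y(t)\ne\emptyset$ for rational $t\in(0,1)$. Upper hemicontinuity therefore also fails at $0$.
\end{Example}

\subsection{Deviation of ridge points caused by noise}

In this subsection $t$ is fixed. We write $a(s)=W_f(t,s)$ and $X(s)=W_\Phi(t,s)$, and primes denote derivatives in $s$.

\begin{Theorem}\label{T3}
Let $K$ be $(0,\infty)$ or $B_m(t)$, let $s_0$ maximize $|a|$ on $K$, and let $I\subsetneq K$ be an interval containing $s_0$. Put
\[
\triangle=|a(s_0)|-\sup_{K\setminus I}|a|,\qquad
\mu=\E\Big[\sup_{K\setminus I}|X|\Big],\qquad
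\sigma=\sqrt{\E|X(s_0)|^2}+\sup_{s\in K\setminus I}\sqrt{\E|X(s)|^2}.
\]
If $\triangle>\mu$, then with probability at least $1-\exp(-(\triangle-\mu)^2/\sigma^2)$ we have
\[
|W_Y(t,s_0)|>\sup_{s\in K\setminus I}|W_Y(t,s)|,
\]
so that every maximizer of $S_Y(t,\cdot)$ on $K$ lies in $I$.
\end{Theorem}

Theorem 3 and Corollary 4 of \cite{LSW} have the larger quantity $\mu+\E|X(s_0)|$ in place of $\mu$, so their bounds follow.

For the last theorem, fix $m$ and let $B=B_m(t)$, with interior $B^\circ$. Set
\[
V_1=a'X,\qquad V_2=aX',\qquad V_3=X,\qquad V_4=X',
\]
and let $\mu_k=\E[\max_B|V_k|]$ and $\sigma_k^2=\max_{s\in B}\E|V_k(s)|^2$.

\begin{Theorem}\label{T4}
Suppose that $a\in C^1(B)$ and that $\partial_s^2S_f(t,\cdot)$ exists and is at most $-L<0$ on $B$. Let $\varepsilon>\frac6L\max\{\mu_1,\mu_2,\mu_3^2,\mu_4^2\}$, and put
\[
\Sigma=\sum_{k=1}^2\exp\Big[-\frac{(\varepsilon L/6-\mu_k)^2}{\sigma_k^2}\Big]
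+\sum_{k=3}^4\exp\Big[-\frac{(\sqrt{\varepsilon L/6}-\mu_k)^2}{\sigma_k^2}\Big].
\]
Then
\begin{equation}\label{uncond}
\Prob\big(|s_{Y,m}(t)-s_{f,m}(t)|>\varepsilon\big)\le\Sigma .
\end{equation}
If also $\varepsilon<\operatorname{dist}(s_{f,m}(t),\partial B)$ and $\Prob(s_{Y,m}(t)\in B^\circ)>0$, then
\begin{equation}\label{cond}
\Prob\big(|s_{Y,m}(t)-s_{f,m}(t)|>\varepsilon\ \big|\ s_{Y,m}(t)\in B^\circ\big)\le\Sigma .
\end{equation}
\end{Theorem}

\begin{Remark}
In \cite[Theorem 4]{LSW}, $B$ lies between the inflection points adjacent to the peak and $L=\min_B|\partial_s^2S_f|$, which gives our concavity hypothesis. Their bound is \eqref{cond} with the right side multiplied by a factor of the form $(1-e^{-c})^{-1}\ge1$. Their upper limit on $\varepsilon$ is printed as $\min_{s\in B}|s-s_{f,m}(t)|$, which is zero; we read the minimum as taken over $\partial B$.
\end{Remark}

\section{Conclusion}\label{sec:concl}

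The uniqueness of the ridge point rests on two facts. The noise is Gaussian, so fresh noise can be mixed in at a second-order cost. The wavelets at two different scales are not unimodular multiples of each other, so the fresh noise tells them apart. The argument concerns one time at a time, and does not exclude ties at the random times where a ridge jumps. We have not revisited the corollaries of \cite{LSW} on the local smoothness of ridges.

\section{Proofs}\label{sec:proofs}

The letter $C$ denotes constants that may change from line to line.

\subsection{Proof of Proposition \ref{reg}}

(a) Put $s=\tan\rho$ and $z=(t,\rho)\in\R\times[0,\pi/2]$, and write $k_z$ for $k_{t,s}$. This kernel is uniformly bounded, continuous in $z$, and zero for $\rho\in\{0,\pi/2\}$. By Assumption \ref{A2},
\[
|\partial_tk_z(\lambda)|\le C\lambda,\qquad
|\partial_\rho k_z(\lambda)|=(1+s^2)\lambda|D\widehat\psi(s\lambda)|\le C(\lambda+\lambda^{-1}).
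\]
Thus $|k_z-k_{z'}|\le C\min\{1,(\lambda+\lambda^{-1})|z-z'|\}$. Since $\min\{1,x\}^2\le x^\eta$, formula \eqref{iso} and Assumption \ref{A3} give
\[
\E|J(k_z)-J(k_{z'})|^2\le C|z-z'|^\eta .
\]
Apply Kolmogorov's theorem (Lemma \ref{Kol}) on the rectangles $[-n,n]\times[0,\pi/2]$. The continuous version vanishes on the two boundary lines, since it does so almost surely at their points with rational $t$.

(b) Assumption \ref{A2} gives $|\partial_sk_{t,s}|\le C/s$ and $|\partial_s^2k_{t,s}|\le C/s^2$, uniformly in $\lambda$. By \eqref{iso} and Lemma \ref{Kol}, $V(s)=J(\partial_sk_{t,s})$ has a continuous version on $(0,\infty)$. The Riemann sums for $k_{t,s}-k_{t,1}=\int_1^s\partial_rk_{t,r}\,dr$ converge uniformly in $\lambda$, so we may apply the isometry $J$ to get
\[
W_\Phi(t,s)-W_\Phi(t,1)=\int_1^sV(r)\,dr .
\]
This holds almost surely for each $s$, and by continuity for all $s$ at once. \qed

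\subsection{Proof of Lemma \ref{signal}}

The first claim follows from $|W_f(t,s)|\le s^{-1/2}\|f\|_2\|\psi\|_2$. For the second, $\widehat\psi$ is Lipschitz with derivative in $L^2$, so $\tau\psi(\tau)\in L^2$ by Plancherel's theorem. Choose $\delta>0$ such that $f$ is bounded on $[t_0-2\delta,t_0+2\delta]$. For $|t-t_0|\le\delta$, split the integral defining $W_f(t,s)$ at $|s\tau|=\delta$. The inner part tends to $f(t_0)\overline{\widehat\psi(0)}=0$ by dominated convergence. The outer part has modulus at most
\[
\frac s\delta\int_\R|f(t+s\tau)|\,|\tau\psi(\tau)|\,d\tau\le\frac{\sqrt s}{\delta}\,\|f\|_2\|\tau\psi\|_2\longrightarrow0 . \qquad\qed
\]

\subsection{Proof of Theorem \ref{T1}}\label{pf:unique}

Write $a=W_f(t,\cdot)$ and $X=W_\Phi(t,\cdot)$, and let $\|\cdot\|$ be the maximum modulus on $K$. By Proposition \ref{reg}(a), $X$ is continuous and $\E\|X\|<\infty$.

Let $s_1$ and $s_2$ be the smallest and the largest maximizer of $|a+X|$ on $K$. Let $u_j$ be the phase of $(a+X)(s_j)$, taken to be $1$ if this value is zero, so that
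\[
|u_j|=1,\qquad \overline{u_j}\,(a+X)(s_j)=\|a+X\|,\qquad j=1,2.
\]
These are measurable functions of $X$: for instance, $s_1\le r$ exactly when the maximum over $K\cap(0,r]$ equals $\|a+X\|$. Let $\widetilde X$ be an independent copy of $X$, and put
\[
\xi_j=\re\big(\overline{u_j}\,\widetilde X(s_j)\big).
\]
Then $|\xi_j|\le\|\widetilde X\|$, and conditioning on $X$ shows that $\E\xi_j=0$.

For $0<\theta<1$, the process $X_\theta=\sqrt{1-\theta^2}\,X+\theta\widetilde X$ has the same law as $X$, since both are centered Gaussian with the same covariance. Using $0\le1-\sqrt{1-\theta^2}\le\theta^2$, we get
\begin{equation}\label{key}
\|a+X_\theta\|\ \ge\ \re\big(\overline{u_j}\,(a+X_\theta)(s_j)\big)\ \ge\ \|a+X\|-\theta^2\|X\|+\theta\xi_j,\qquad j=1,2.
\end{equation}
Take the maximum over $j$ and then expectations. The terms $\E\|a+X_\theta\|$ and $\E\|a+X\|$ cancel, leaving
\[
\tfrac12\,\E|\xi_1-\xi_2|=\E\max\{\xi_1,\xi_2\}\le\theta\,\E\|X\| .
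\]
Letting $\theta\to0$ gives $\xi_1=\xi_2$ almost surely. By \eqref{iso}, almost surely,
\[
0=\E\big[(\xi_1-\xi_2)^2\mid X\big]=\frac12\int_0^\infty\big|u_1\widehat\psi(s_1\lambda)-u_2\widehat\psi(s_2\lambda)\big|^2p(\lambda)\,d\lambda .
\]
As $p>0$, we have $|\widehat\psi(s_1\lambda)|^2=|\widehat\psi(s_2\lambda)|^2$ for almost every $\lambda$. Integrating in $\lambda$ gives $\|\widehat\psi\|_2^2/s_1=\|\widehat\psi\|_2^2/s_2$. Hence $s_1=s_2$, which is the first assertion.

Apply it to the countably many pairs $(t,K)$ with $t\in\mathbb Q$ and $K=B_m(t)$ or $K=[1/n,n]$. This gives (a). It also gives (b), because two points of $s_Y(t)$ would both be maximizers on some $[1/n,n]$. In case (c), the continuous function $S_Y(t,\cdot)\ge0$ tends to zero at $0$ and $\infty$ by Proposition \ref{reg}(a) and Lemma \ref{signal}, so it attains its supremum. \qed

\subsection{Proof of Theorem \ref{T2}}

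This is the usual compactness argument behind Berge's maximum theorem. Fix a sample path as in Proposition \ref{reg}(a). Suppose that upper hemicontinuity fails at $t_0$. Then there are an open set $U$ containing the ridge at $t_0$, times $t_n\to t_0$, and ridge points $s_n\notin U$ at the times $t_n$. Passing to a subsequence, we may assume that $s_n\to s_*\in[0,\infty]$.

For $s_{Y,m}$, continuity of the endpoints shows that $s_*\in B_m(t_0)$, and that every $s\in B_m(t_0)$ is a limit of points $r_n\in B_m(t_n)$. Letting $n\to\infty$ in $S_Y(t_n,s_n)\ge S_Y(t_n,r_n)$ gives $s_*\in s_{Y,m}(t_0)\subset U$. Thus $s_n\in U$ for large $n$, a contradiction.

For $s_Y$, the same argument with $r_n=s$ applies if $0<s_*<\infty$. Otherwise $S_Y(t_n,s_n)\to0$ by Proposition \ref{reg}(a) and Lemma \ref{signal}, and the same inequality forces $S_Y(t_0,\cdot)\equiv0$. Then $U\supset s_Y(t_0)=(0,\infty)$, which contradicts $s_n\notin U$. \qed

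\subsection{Proof of Theorem \ref{T3}}

Let $u$ be the phase of $a(s_0)$, and put
\[
N=\sup_{K\setminus I}|X|-\re\big(\overline uX(s_0)\big)
=\sup_{s\in K\setminus I,\ |v|=1}\re\big(\overline vX(s)-\overline uX(s_0)\big).
\]
Since $|(a+X)(s_0)|\ge|a(s_0)|+\re(\overline uX(s_0))$, we have
\[
|(a+X)(s_0)|-\sup_{K\setminus I}|a+X|\ge\triangle-N .
\]
Now $N$ has mean $\mu$ and is the supremum of a bounded, continuous, centered real Gaussian process. By \eqref{iso} and Minkowski's inequality, the variances of this process are at most $\sigma^2/2$. The Borell--TIS inequality (Lemma \ref{BTIS}) gives $\Prob(N\ge\triangle)\le\exp(-(\triangle-\mu)^2/\sigma^2)$. \qed

\subsection{Proof of Theorem \ref{T4}}

Write $s_0=s_{f,m}(t)$, which is a single point by strict concavity, and omit $t$. Put $x_1=x_2=\varepsilon L/6$ and $x_3=x_4=\sqrt{\varepsilon L/6}$, so that $x_k>\mu_k$. By Proposition \ref{reg}, the variable
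\[
N_k=\max_B|V_k|=\max_{s\in B,\ |v|=1}\re\big(\overline vV_k(s)\big)
\]
is the maximum of a continuous centered real Gaussian process. By \eqref{iso}, the variances of this process are at most $\sigma_k^2/2$. Lemma \ref{BTIS} and a union bound show that, with probability at least $1-\Sigma$, we have $N_k\le x_k$ for all four $k$. On this event,
\[
|S_Y'-S_f'|=2\big|\re\big(\overline{a'}X+\overline aX'+\overline XX'\big)\big|\le2(N_1+N_2+N_3N_4)\le\varepsilon L\quad\text{on }B.
\]
Since $s_0$ maximizes $S_f$ on $B$ and $S_f''\le-L$, we have $S_f'(s)<-\varepsilon L$ for $s\in B$ with $s>s_0+\varepsilon$. Likewise $S_f'(s)>\varepsilon L$ for $s\in B$ with $s<s_0-\varepsilon$. So $S_Y$ is strictly increasing to the left of $s_0-\varepsilon$ and strictly decreasing to the right of $s_0+\varepsilon$. Every maximizer of $S_Y$ on $B$ is therefore within $\varepsilon$ of $s_0$, which proves \eqref{uncond}.

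If $\varepsilon<\operatorname{dist}(s_0,\partial B)$, the event $G=\{|s_{Y,m}-s_0|\le\varepsilon\}$ is contained in $\{s_{Y,m}\in B^\circ\}$. Hence $\Prob(G\mid s_{Y,m}\in B^\circ)\ge\Prob(G)\ge1-\Sigma$, which is \eqref{cond}. \qed

\section*{Appendix}

The first lemma is \cite[Chapter I, Theorem 2.1]{RY}, applied to a high moment of the Gaussian increments. The second is \cite[Theorem 2.1.1]{AT}; it is used only for Theorems \ref{T3} and \ref{T4}.

\begin{Lemma}[Kolmogorov's continuity theorem]\label{Kol}
Let $V$ be a centered real or complex Gaussian field on a compact rectangle in $\R^d$, with $\E|V(z)-V(z')|^2\le C|z-z'|^\eta$ for some $\eta>0$. Then $V$ has a continuous version, and this version satisfies $\E[\max|V|]<\infty$.
\end{Lemma}

\begin{Lemma}[Borell--TIS inequality]\label{BTIS}
Let $N$ be the supremum of a centered real Gaussian process with bounded continuous paths on a separable metric space, whose variances are at most $\sigma^2/2$. Then $\E N<\infty$, and
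\[
\Prob(N\ge x)\le\exp\big(-(x-\E N)^2/\sigma^2\big)\qquad\text{for all }x>\E N .
\]
\end{Lemma}

\end{document}
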